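\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qv}[1]{\langle #1\rangle}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\title{\bf Minimax rates for function estimation on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax risk of regression over $L^p$-Sobolev balls of the graph Laplacian, for every connected weighted graph, every order of smoothness and all $1<p<2$. Up to constants that do not depend on the graph, the risk is an explicit function of the return probabilities of the random walk. One estimator attains it for all these balls simultaneously, up to an additive term of order $(\log n)/n$ on $n$ vertices. We also determine the best risk of linear methods and treat the case in which only some vertices are labelled.
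\end{abstract}

\section{Introduction}

A basic question about regression on graphs is how the geometry of the graph and the smoothness of the target determine the attainable accuracy. \cite{kvz18} considered functions with $\beta$ derivatives in $L^2$, defined through the Laplacian. They obtained the squared error rate $n^{-2\beta/(2\beta+r)}$ when the eigenvalues grow like those of an $r$-dimensional grid. Adaptive procedures for these classes are given by \cite{kvz17} and \cite{bn}, and related results for neighbourhood graphs and Johnson graphs by \cite{green} and \cite{biau}. Such classes are ellipsoids. On a fully observed graph their minimax risk depends only on the eigenvalues, and linear smoothing attains its order \citep{dlm}.

Functions whose regularity varies from place to place are better described by derivatives in $L^p$ with $p<2$. On an interval this leads to the theory of \cite{dj98} and \cite{lms}, in which linear methods are suboptimal. On graphs it motivates trend filtering \citep{wang} and spectral wavelet thresholding \citep{gobel}. Extensions of the minimax theory to general spaces use volume doubling and Gaussian heat kernel bounds to construct localised wavelets (e.g.\ \cite{ckp}, \cite{cleanthous}). A network need not have either property.

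Without such assumptions less is known. \cite{neykov} characterises the minimax risk over any bounded convex set by its local entropy, which then has to be found. For linear images of $\ell_p$-balls with $p\le1$, \cite{zhang} expresses the risk through Kolmogorov widths, up to a logarithmic factor. Neither result identifies the relevant geometry of a graph, and the second does not cover $p>1$.

In this paper we solve the problem for $1<p<2$ with no assumption on the graph. The risk is determined by the probabilities that a random walk returns to its starting vertex. The bounds are non-asymptotic and match up to constants depending only on $\beta$ and $p$. The growth of the eigenvalues is not enough: we exhibit bounded degree graphs whose eigenvalues are comparable to those of a grid, but on which the rate is polynomially slower.

The proofs use no distance on the graph. At each vertex we stop the heat flow when the return probability first reaches a critical power of time. At that time a doubling property holds automatically, and the maximal ergodic theorem shows that the stopped heat kernels contain enough independent directions for a lower bound. The same theorem controls a locally adaptive estimator. We also obtain the Kolmogorov widths of the Sobolev balls, and bounds for the semi-supervised problem in which only a random sample of vertices is labelled. At the endpoint $p=1$ our bounds match only up to logarithmic factors.

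Section \ref{sec:setting} defines the smoothness classes and the geometric quantity that governs the risk. Section \ref{sec:main} contains the results and two examples, and Section \ref{sec:proofs} the proofs.

\section{Setting}\label{sec:setting}

Consider a connected graph on $\{1,\dots,n\}$, $n\ge2$, with symmetric edge weights $A_{xy}\ge0$ and Laplacian $Lf(x)=\sum_yA_{xy}(f(x)-f(y))$. We use the normalisations
\[
\|f\|_p^p=\frac1n\sum_x|f(x)|^p,\qquad \qv{f,g}=\frac1n\sum_xf(x)g(x).
\]
The eigenvalues of $L$ are $0=\lambda_0<\lambda_1\le\dots\le\lambda_{n-1}$, with orthonormal eigenfunctions $\psi_i$. For $\beta,Q>0$ and $1\le p\le2$ the Sobolev ball is
\[
W^{\beta,p}(Q)=\{f:\|L^{\beta/2}f\|_p\le Q\}.
\]
For $p=2$ and edge weights $n^{2/r}$ this is the ball of \cite{kvz18}, except that we do not constrain $\|f\|_2$. For $p=1$ and even $\beta$ it is the class associated with graph trend filtering of order $\beta-1$.

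The matrices $P_t=e^{-tL}$ are symmetric and stochastic. They are the transition matrices of the continuous-time random walk. The normalised return probability
\[
k_t(x)=n(P_t)_{xx}=\sum_ie^{-t\lambda_i}\psi_i(x)^2
\]
decreases continuously and strictly from $k_0(x)=n$ to $k_\infty(x)=1$. For $p<2$ put
\[
\gamma=\frac1p-\frac12,\qquad \nu=\frac{\beta}{2\gamma}.
\]
Thus $2\nu$ is the dimension in which the Sobolev embedding of $W^{\beta,p}$ into $L^2$ is critical. For $a>0$ define
\begin{equation}\label{eq:M}
T_x(a)=\min\{t>0:t^\nu k_t(x)=a\},\qquad D_x(a)=k_{T_x(a)}(x),\qquad M(a)=\frac1n\sum_xD_x(a).
\end{equation}
The function $M$ is nonincreasing with values in $[1,n]$. It is the trace of the heat kernel, with every vertex evaluated at its own time. Our rate function is
\begin{equation}\label{eq:Phi}
\Phi(\eps)=\sup_{a>0}\ \sup_{1\le j\le M(a)}\ \min\Big\{\eps^2j\log\frac{eM(a)}j,\ Q^2\Big(\frac aj\Big)^{2\gamma}\Big\},
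\end{equation}
where $j$ is real. The inner supremum has the order of the minimax risk over an $\ell_p$-ball of radius $Qa^\gamma$ in dimension $M(a)$; see \cite{dj94}. Directly from the definition,
\begin{equation}\label{eq:Phiprop}
\Phi(\eps)\ge\eps^2,\qquad \Phi(b\eps)\le b^2\Phi(\eps)\quad(b\ge1).
\end{equation}

The positive constants $c,C$, and those implied by $\lesssim$, $\gtrsim$ and $\asymp$, depend only on $\beta$ and $p$ unless stated otherwise.

\section{Main results}\label{sec:main}

We first suppose that every vertex is observed:
\begin{equation}\label{eq:model}
Y(x)=f(x)+\sigma\xi(x),\qquad x=1,\dots,n,
\end{equation}
with independent standard Gaussian $\xi(x)$ and known $\sigma>0$. Write $\eps=\sigma/\sqrt n$ and
\[
R(\eps)=\inf_{\hat f}\sup_{f\in W^{\beta,p}(Q)}\EE_f\|\hat f-f\|_2^2 .
\]

\begin{thm}[Regression]\label{thm:reg}
Let $\beta>0$ and $1<p<2$. For every connected weighted graph and all $Q,\eps>0$,
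\[
R(\eps)\asymp\Phi(\eps).
\]
The lower bound also holds for $p=1$.
\end{thm}

The estimator in the proof chooses a separate amount of heat smoothing at each vertex. Its tuning can be left to the data at a small additive cost.

\begin{thm}[Adaptation]\label{thm:adapt}
There is a randomised estimator $\tilde f$, depending only on the graph, $\sigma$ and $Y$, such that for all $\beta,Q>0$ and $1<p\le2$,
\[
\sup_{f\in W^{\beta,p}(Q)}\EE_f\|\tilde f-f\|_2^2\lesssim R(\eps)+\frac{\sigma^2\log n}{n}.
\]
For $p=1$ the same holds with the right-hand side multiplied by $\log n$. The estimator selects one of $O(n^2\log^4n)$ explicit candidates.
\end{thm}

There is no upper limit on $\beta$. For $p=1$ and known $\beta,Q$, the estimator of \cite{zhang} loses only a factor $\sqrt{\log n}$. Its version for unknown $Q$ loses a factor $\log n$ and an additive term $\sigma^2\sqrt{(\log n)/n}$.

The function $M$ also describes linear approximation and estimation. Let
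\[
d_j=\inf_{\dim E\le j}\ \sup_{f\in W^{\beta,p}(1)}\dist(f,E)
\]
be the Kolmogorov widths in the norm $\|\cdot\|_2$. Let $R_{\rm lin}(\eps)$ be the minimax risk among estimators that are linear in $Y$, such as Laplacian smoothing and spectral projection.

\begin{thm}[Linear methods]\label{thm:lin}
Let $\beta>0$ and $1<p<2$. For every connected weighted graph and every $a>0$,
\[
d_j\ge ca^\gamma\ \text{ if }j\le cM(a),\qquad d_j\le Ca^\gamma\ \text{ if }j\ge CM(a).
\]
Moreover, $R_{\rm lin}(\eps)\asymp\inf_{a>0}\{\eps^2M(a)+Q^2a^{2\gamma}\}$.
\end{thm}

The first statement is a counterpart, for the whole sequence of widths, of the equivalence between Sobolev inequalities and heat kernel bounds due to \cite{varopoulos}. For widths on compact manifolds see \cite{gp}.

In the semi-supervised problem we observe only $m$ pairs $(X_i,f(X_i)+\sigma\xi_i)$, where the $X_i$ are independent uniform vertices, independent of the noise. The loss is still measured on the whole graph. Denote the minimax risk over $W^{\beta,p}(Q)$ by $R_m$. Put $\bar k_t=\max_xk_t(x)$, define $t_*$ by $\bar k_{t_*}=3/2$, and let
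\[
\Xi_m=Q^2\sup_{0<t\le t_*}t^\beta\,\bar k_t^{2\gamma}\exp\big(-\sqrt{m/\bar k_t}\big).
\]

\begin{thm}[Missing labels]\label{thm:ssl}
Let $\beta>0$ and $1<p<2$. For every connected weighted graph, all $Q,\sigma>0$ and all $m\ge1$,
\[
\Phi(\sigma/\sqrt m)\lesssim R_m\lesssim\Phi(\sigma/\sqrt m)+\Xi_m .
\]
\end{thm}

No bound on the supremum norm of $f$ or of the eigenfunctions is needed. The term $\Xi_m$ accounts for peaks of $f$ that the labels miss. We do not claim that it is sharp on every graph. For ellipsoids, minimax rates under random designs were characterised by \cite{pwx}.

We finish with two examples. In both, $\sigma$ and $Q$ are fixed, all edges have weight $n^{2/r}$, and constants may also depend on $\sigma,Q,r$.

On the $r$-dimensional grid, $k_t(x)\asymp1+(t+n^{-2/r})^{-r/2}$. Put $\beta'=\beta-r\gamma$. If $\beta'>0$, then $M(a)$ has the order of $a^{-r\gamma/\beta'}$ truncated to $[1,n]$. If $\beta'\le0$, then $M(a)$ drops from order $n$ to order $1$ at $a\asymp n^{1-2\nu/r}$. Substitution in \eqref{eq:Phi} gives
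\[
R(\eps)\asymp\begin{cases}n^{-2\beta/(2\beta+r)},&\beta'>0,\\ n^{-\beta p/r}(\log n)^{1-p/2},&\beta'\le0.\end{cases}
\]
The linear risk has order $n^{-2\beta'/(2\beta'+r)}$ in the first case and $1$ in the second. These conclusions hold on any graph with the same estimate for $k_t(x)$, also for non-integer $r$. On the grid $t_*\lesssim1$, so $\Xi_m\lesssim m^{-2\beta'/r}$ if $\beta'>0$. In particular $R_m\asymp m^{-2\beta/(2\beta+r)}$ for $\beta\ge r/p$ and all $m\le n$, however small the labelled fraction is.

Next let $r\ge2$, divide a grid into $b$ cubes of side $\ell$, and attach a path of $\ell$ new vertices to one vertex of each cube. Then $n\asymp b\ell^r$. We claim that the eigenvalues for unit weights have order $(i/n)^{2/r}$, as on the grid. The upper bound follows by extending grid functions constantly along the paths, and from the bounded degrees for the largest indices. Deleting the attaching edges shows that there are $O(n\lambda^{r/2})$ eigenvalues below $\lambda$ when $\lambda\ge c\ell^{-2}$. For smaller eigenvalues use
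\[
\sum_{\rm paths}f^2\lesssim\sum_{\rm grid}f^2+\ell^2\sum_{x\sim y}(f(x)-f(y))^2,
\]
obtained by joining each path vertex to the vertex of its cube where $|f|$ is least. On the span of the corresponding eigenfunctions, restriction to the grid therefore preserves the norm up to a constant, and the min--max principle proves the claim.

Now return to the weights $n^{2/r}$. A walk started in the outer half of a path stays in that path with probability at least $1/2$ for a time $t/2\asymp b^{-2/r}$. By Cauchy--Schwarz, $k_t(x)\ge n/(4\ell)$ at these vertices. For $a=t^\nu n/(4\ell)$ this gives $M(a)\gtrsim b$, and hence
\[
R(\eps)\gtrsim\min\{b/n,\ b^{-2\beta/r}\ell^{2\gamma(r-1)}\}.
\]
If $b\asymp n^\theta$ with $\theta$ slightly above $r/(2\beta+r)$, this exceeds $n^{-2\beta/(2\beta+r)}$ by a power of $n$. So for $p<2$ the eigenvalue condition of \cite{kvz18} does not determine the rate, however large $\beta$ is.

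\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:reg}}

We first construct the estimator and the test functions. We then bound the widths, which are needed when the risk is below $\eps^2\log n$. Throughout, $s=\beta/2=\gamma\nu$ and, unless stated otherwise, $1\le p<2$. Note that $\gamma p=1-p/2$ and $s+\nu/2=\nu/p$.

\subsubsection{Preliminaries}

Let $g^*=\sup_{T>0}T^{-1}\int_0^TP_t|g|\,dt$. The maximal ergodic theorem \citep[Section VIII.7]{ds} says that $g\mapsto g^*$ is of weak type $(1,1)$ with a universal constant, and bounded on $L^q$ for $q>1$ with a constant depending only on $q$. By the weak bound, the $i$th largest value of $g^*$ is at most $Cn\|g\|_1/i$. Thus
\begin{equation}\label{eq:max}
\|g^*\|_q\le C_q\|g\|_q\quad(q>1),\qquad \|g^*\|_1\lesssim(\log n)\|g\|_1 .
\end{equation}
A nonincreasing integrable function on $(0,\infty)$ is a mixture of indicators of intervals $(0,v)$. So if $\theta\ge0$ has a majorant of this kind, then
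\begin{equation}\label{eq:dom}
\int_0^\infty\theta(v)P_{vt}|g|\,dv\le C_\theta\,g^*\qquad(t\ge0).
\end{equation}
We use two elementary inequalities. Equating the two terms gives
\begin{equation}\label{eq:hedberg}
\inf_{t>0}\,(B_1t^{-\nu/2}+B_2t^s)^2\le4B_1^{2-p}B_2^p\qquad(B_1,B_2\ge0).
\end{equation}
Its pointwise use with a maximal function is the method of \cite{hedberg}; compare also \cite{ledoux}. For independent centred variables $\zeta_i$ of variance one, Jensen's inequality gives
\begin{equation}\label{eq:type}
\EE\Big\|\sum_i\zeta_ig_i\Big\|_p^p\le\frac1n\sum_x\Big(\sum_ig_i(x)^2\Big)^{p/2}\le\sum_i\|g_i\|_p^p .
\end{equation}

By \citet[Chapter VI, Section 3.2]{stein} there is a continuous function $\omega$ on $[1,\infty)$, decaying faster than every power, with $\int\omega=1$ and $\int v^i\omega(v)\,dv=0$ for all integers $i\ge1$. Fix it, put $c_0=\int|\omega|\ge1$, and define
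\[
S_t=\int_1^\infty\omega(v)P_{vt}\,dv .
\]
Then $S_0=I$ and $S_t=\varphi(tL)$, where $\varphi(0)=1$ and $|\varphi(\lambda)|\le c_0e^{-\lambda}$.

\begin{lem}\label{lem:filter}
For all $t\ge0$ and all functions $f,h$:
\begin{enumerate}
\item[(i)] $|S_th|\lesssim h^*$ and $|S_th(x)|^2\le c_0^2k_t(x)\|h\|_2^2$.
\item[(ii)] With $g=L^sf$ and $\theta(v)=v^{s-1}1_{v\le1}+v^{-2}1_{v>1}$,
\[
|f-S_tf|\lesssim t^s\int_0^\infty\theta(v)P_{vt}|g|\,dv\lesssim t^sg^* .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{eq:dom} and from Cauchy--Schwarz in the eigenbasis. For (ii) let
\[
\chi(v)=v^{s-1}-\int_1^\infty\omega(w)(v-w)^{s-1}1_{w<v}\,dw .
\]
Its Laplace transform is $\Gamma(s)\lambda^{-s}(1-\varphi(\lambda))$. Clearly $|\chi(v)|\lesssim\theta(v)$ for $v\le2$. For $v>2$, let $U_v$ be the Taylor polynomial at zero of $w\mapsto(v-w)^{s-1}$, of degree $\lceil s\rceil$. The moment conditions give
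\[
\chi(v)=\int_1^\infty\omega(w)\big(U_v(w)-(v-w)^{s-1}1_{w<v}\big)\,dw .
\]
For $w\le v/2$ the bracket is $O(v^{-2}w^{\lceil s\rceil+1})$. The range $w>v/2$ contributes $O(v^{-2})$ by the decay of $\omega$. Hence $|\chi|\lesssim\theta$. Now use $f-S_tf=\Gamma(s)^{-1}t^s\int\chi(v)P_{vt}g\,dv$ and \eqref{eq:dom}.
\end{proof}

Our estimator is a variant of the pointwise selection rules of \cite{lms} and \cite{gn}. Let $J=\lceil\log_2n\rceil-1$. At a vertex $x$ define times $0=t_0<\dots<t_J<t_{J+1}=\infty$ by $k_{t_l}(x)=n2^{-l}$ for $l\le J$. Put $v_l=k_{t_{l+1}}(x)$, so that $v_l=n2^{-l-1}$ for $l<J$ and $v_J=1$. For all $D,b>0$,
\begin{equation}\label{eq:grid}
k_{t_l}(x)\le2v_l,\qquad\sum_{l:\,v_l\le D}v_l\le3D,\qquad t_{l+1}^\nu v_l\ge b\ \Longrightarrow\ v_l\le D_x(b).
\end{equation}
The implication holds because its hypothesis forces $t_{l+1}\ge T_x(b)$. Given $a>0$, set
\begin{equation}\label{eq:thr}
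\tau_l=\frac a{t_{l+1}^\nu v_l},\qquad z_l=2c_0\eps\sqrt{v_l\tau_l},\qquad I_l=[S_{t_l}Y(x)-z_l,\ S_{t_l}Y(x)+z_l].
\end{equation}
The interval $I_J$ is a single point. Project this point successively onto $I_{J-1},\dots,I_0$ and call the result $\hat f_a(Y)(x)$.

\begin{lem}\label{lem:risk}
Let $\Pi$ be an orthogonal projection of rank $N$. For all $f$ and $a>0$, with $g=L^sf$,
\[
\EE_f\|\hat f_a(\Pi Y)-f\|_2^2\lesssim(\eps^2a)^{\gamma p}\|g^*\|_p^p+\|f-\Pi f\|_2^2
+\eps^2\!\int_0^\infty\!\min\{M(a/y),M(a)+yN\}e^{-y}dy .
\]
\end{lem}

\begin{proof}
Write $\Pi Y=f-h+\zeta$, with $h=f-\Pi f$ and $\zeta=\sigma\Pi\xi$. Fix $x$ and put
\[
Z(x)=\max_l\,(|S_{t_l}\zeta(x)|-z_l)_+ .
\]
Given $t>0$, choose $l$ with $t_l\le t<t_{l+1}$. By Lemma \ref{lem:filter}, for all $i\le l$,
\[
\dist(f(x),I_i)\le B:=Ct^sg^*(x)+Ch^*(x)+Z(x).
\]
Every point of $I_l$ is thus within $B+2z_l$ of $f(x)$. After projection onto $I_i$, the distance of a point to $f(x)$ is at most the larger of its previous distance and $\dist(f(x),I_i)$. So the final error is at most $B+2z_l$. Since $z_l\le2c_0\eps\sqrt a\,t^{-\nu/2}$, optimising over $t$ by \eqref{eq:hedberg} gives
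\begin{equation}\label{eq:point}
|\hat f_a(\Pi Y)(x)-f(x)|^2\lesssim(\eps^2a)^{\gamma p}g^*(x)^p+h^*(x)^2+Z(x)^2 .
\end{equation}
In view of \eqref{eq:max}, it remains to bound the last term.

Let $e_1,\dots,e_N$ be an orthonormal basis of the range of $\Pi$. Define $w_l$ by
\[
\operatorname{Var}S_{t_l}\zeta(x)=\eps^2\sum_i(S_{t_l}e_i(x))^2=2c_0^2\eps^2w_l .
\]
Lemma \ref{lem:filter}(i) gives both $w_l\le v_l$ and $w_l\le\rho(x):=C\sum_ie_i^*(x)^2$. By \eqref{eq:max}, $\|\rho\|_1\lesssim N$. If $G\sim N(0,b^2)$, then $\EE(|G|-z)_+^2\le b^2e^{-z^2/(2b^2)}$. Omitting indices with $w_l=0$, we get
\begin{equation}\label{eq:noise}
\EE Z(x)^2\lesssim\eps^2\sum_lw_le^{-v_l\tau_l/w_l}=\eps^2\int_0^\infty\sum_{l\in\Lambda_y}w_l\,e^{-y}dy,
\qquad\Lambda_y=\{l:t_{l+1}^\nu w_l\ge a/y\}.
\end{equation}
Let $l\in\Lambda_y$. Then $v_l\le D_x(a/y)$ by \eqref{eq:grid}. Also, either $v_l\le D_x(a)$ or $t_{l+1}^\nu v_l<a$, and in the second case $v_l\le yw_l\le y\rho(x)$. Therefore
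\[
\sum_{l\in\Lambda_y}w_l\le3\min\{D_x(a/y),\ D_x(a)+y\rho(x)\}.
\]
Averaging over $x$ finishes the proof.
\end{proof}

The next lemma replaces the disjoint bump functions of classical lower bounds.

\begin{lem}\label{lem:atoms}
There is a universal $c_1\in(0,1/2]$ with the following property. For every $a>0$ and every subspace $E$ with $\dim E\le c_1M(a)$, there is a function $e$ such that
\[
\|e\|_2=1,\qquad\|L^se\|_p\lesssim a^{-\gamma},\qquad\dist(e,E)^2\ge1/2 .
\]
\end{lem}

\begin{proof}
Fix a smooth probability density $\eta$ supported in $[1/4,1/2]$. For a vertex $x$ write $t=T_x(a)$, $D=D_x(a)$ and $\delta_x=n1_{\{x\}}$, and define
\[
b_x=\int\eta(v)P_{vt}\delta_x\,dv .
\]
The $i$th coefficient of $b_x$ is $\psi_i(x)$ times a number between $e^{-t\lambda_i/2}$ and $e^{-t\lambda_i/4}$. Because $t$ is the first time at which the level $a$ is reached, $k_{t/4}(x)\le4^\nu D$. Hence
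\[
\|b_x\|_2^2\ge D,\qquad\|L^sb_x\|_2^2\le\sum_i\lambda_i^{2s}e^{-t\lambda_i/2}\psi_i(x)^2\lesssim t^{-2s}k_{t/4}(x)\lesssim t^{-2s}D .
\]
For integers $i\ge0$, integration by parts gives $L^ib_x=t^{-i}\int\eta^{(i)}(v)P_{vt}\delta_x\,dv$, so $\|L^ib_x\|_1\le C_it^{-i}$. For $0<\alpha<1$ we have
\[
L^\alpha h=c_\alpha\int_0^\infty(h-P_uh)u^{-1-\alpha}du,\qquad\|h-P_uh\|_1\le\min\{2\|h\|_1,u\|Lh\|_1\}.
\]
Taking $h=L^{\lfloor s\rfloor}b_x$ and splitting at $u=t$ shows that $\|L^sb_x\|_1\lesssim t^{-s}$ for non-integer $s$ as well. By H\"older's inequality and $t^\nu D=a$,
\[
\|L^sb_x\|_p\le\|L^sb_x\|_1^{2\gamma}\|L^sb_x\|_2^{1-2\gamma}\lesssim t^{-s}D^{1/2-\gamma}\le a^{-\gamma}\|b_x\|_2 .
\]

By \eqref{eq:dom}, $|\qv{h,b_x}|\le Ch^*(x)$ for every $h$, although the time depends on $x$. Summing over an orthonormal basis of $E$ and using \eqref{eq:max}, we find for the projection $\Pi$ onto $E$ that
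\[
\frac1n\sum_x\|\Pi b_x\|_2^2\le C\dim E,\qquad\text{while}\qquad\frac1n\sum_x\|b_x\|_2^2\ge M(a).
\]
Here $C$ is universal. If $c_1$ is small, some $x$ has $\|\Pi b_x\|_2^2\le\|b_x\|_2^2/2$. Take $e=b_x/\|b_x\|_2$.
\end{proof}

\begin{lem}\label{lem:width}
If $p>1$ and $j\ge CM(a)$, then $d_j\lesssim a^\gamma$.
\end{lem}

\begin{proof}
Let $N=\lceil C_2M(a)\rceil$, with $C_2$ chosen below, and suppose $d:=d_{2N}>0$. We show that a large $d$ would contradict Lemma \ref{lem:risk}.

The first step is a standard maximal volume argument. The set $\mathcal K=\{f\in W^{\beta,p}(1):\qv{f,1}=0\}$ is compact. It has a point at distance at least $d$ from any given subspace of dimension less than $2N$, since we may add the constants to that subspace. Let $V_i$ be the largest $i$-dimensional volume of a parallelepiped spanned by $i$ elements of $\mathcal K$, with $V_0=1$. Then $V_{i+1}\ge dV_i$ for $i<2N$.

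Choose $f_1,\dots,f_{2N}$ attaining $V_{2N}$, and let $\mu_1\ge\dots\ge\mu_{2N}$ be the eigenvalues of their Gram matrix. Their product is $V_{2N}^2\ge d^{2N}V_N^2$. The product $\mu_1\cdots\mu_N$ is at most the sum of the principal minors of order $N$, hence at most $4^NV_N^2$. It follows that $\mu_N\ge d^2/4$.

Consider model \eqref{eq:model} with $\eps=d/2$ and the prior $f=\sum_i\zeta_if_i$, with independent standard Gaussian $\zeta_i$. The Bayes risk is $\sum_i\eps^2\mu_i/(\eps^2+\mu_i)\ge N\eps^2/2$. By \eqref{eq:type}, $\EE\|L^sf\|_p^p\le2N$. Apply Lemma \ref{lem:risk} with the projection onto the span of the $f_i$ and with parameter $ba$, $b\ge1$. In the minimum use the first term for $y\le b$ and the second for $y>b$. This gives
\[
N\eps^2\lesssim N(\eps^2ba)^{\gamma p}+\eps^2M(a)+N\eps^2(b+1)e^{-b}.
\]
For large constants $b$ and $C_2$ the last two terms are absorbed on the left. So $\eps^2\lesssim(\eps^2a)^{\gamma p}$, which means $d\lesssim a^\gamma$.
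\end{proof}

\subsubsection{Proof of the upper bound on the risk}

For $\kappa\ge\Phi(\eps)/\eps^2$ define $a_\kappa$ by $Q^2(a_\kappa/\kappa)^{2\gamma}=2\kappa\eps^2$. Then
\begin{equation}\label{eq:kappa}
(\eps^2a_\kappa)^{\gamma p}Q^p=2^{p/2}\kappa\eps^2,\qquad M(a_\kappa/y)\le\kappa e^y\quad(0<y\le\kappa).
\end{equation}
The first relation is a computation. For the second, take $a=a_\kappa/y$ and $j=\min\{\kappa/y,M(a)\}\ge1$ in \eqref{eq:Phi}. The second entry of the minimum exceeds $\Phi(\eps)$, so $j\log(eM(a)/j)\le\kappa$. In particular $j\le\kappa$. Either $j=M(a)$, or $j=\kappa/y$ and $\log(eM(a)/j)\le y$. Both cases give the claim.

Now let $p>1$ and $\kappa=\Phi(\eps)/\eps^2\ge1$. As in \cite{zhang}, we combine a nonlinear estimator with a subspace given by the widths. Lemma \ref{lem:width} at $a=a_\kappa/\kappa$ yields a projection $\Pi$ of rank $N\lesssim\kappa e^\kappa$ with $\|f-\Pi f\|_2^2\lesssim\kappa\eps^2$ on $W^{\beta,p}(Q)$.

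Apply Lemma \ref{lem:risk} with this $\Pi$ and $a=2a_\kappa$. By \eqref{eq:kappa}, the minimum in the integral is at most $\kappa e^{y/2}$ for $y\le2\kappa$. For $y>2\kappa$ it is at most $M(2a_\kappa)+yN\lesssim\kappa ye^{y/2}$. The integral is therefore $O(\kappa)$. By \eqref{eq:max} and \eqref{eq:kappa}, the risk is $O(\kappa\eps^2)=O(\Phi(\eps))$.

\subsubsection{Proof of the lower bound on the risk}\label{sec:lower}

We use only one property of the model: the Kullback--Leibler divergence between the laws under $f$ and $g$ is $\|f-g\|_2^2/(2\eps^2)$. Testing the constants $0$ and $\eps$ gives $R(\eps)\gtrsim\eps^2$. It therefore suffices to consider pairs $(a,j)$ in \eqref{eq:Phi} with $M:=M(a)\ge32/c_1$. Put
\[
N=\lceil c_1M\rceil,\qquad q=\max\{1,\lfloor jN/(32M)\rfloor\}.
\]
Then $q\asymp j$, $N/q\ge32$ and $\log(N/q)\gtrsim\log(eM/j)$. Repeated use of Lemma \ref{lem:atoms} gives unit vectors $e_1,\dots,e_N$ with $\|L^se_i\|_p\lesssim a^{-\gamma}$, each at distance at least $2^{-1/2}$ from the span of its predecessors. For a small constant $c_2\le1/8$ define $u>0$ by
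\[
u^2q=c_2\min\{\eps^2q\log(N/q),\ Q^2(a/q)^{2\gamma}\}.
\]
We must show that $R(\eps)\gtrsim u^2q$.

For each $q$-element set $I\subset\{1,\dots,N\}$, averaging over random signs and using \eqref{eq:type} shows that the signs in $f_I=u\sum_{i\in I}\pm e_i$ can be chosen so that
\[
\|f_I\|_2^2\le2u^2q,\qquad\|L^sf_I\|_p\lesssim uq^{1/p}a^{-\gamma}\le\sqrt{c_2}\,Q .
\]
Thus $f_I\in W^{\beta,p}(Q)$ if $c_2$ is small.

Fix any function $h$. We count the $z\in\{-1,0,1\}^N$ with $\|u\sum_iz_ie_i-h\|_2^2<u^2q/32$. The component of this difference along the $i$th Gram--Schmidt vector of $e_1,\dots,e_N$ depends only on $z_i,\dots,z_N$. It changes by at least $u/\sqrt2$ when $z_i$ changes. Given $z_{i+1},\dots,z_N$, designate as the default a value of $z_i$ minimising its modulus. Each other value contributes at least $u^2/8$ to the squared distance. So fewer than $q/4$ entries differ from their defaults, and their positions and values determine $z$. The count is at most
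\[
2^{q/4}\sum_{i\le q/4}\binom Ni\le(8eN/q)^{q/4}\le(N/q)^{q/2}.
\]
As $\binom Nq\ge(N/q)^q$, every open ball of squared radius $u^2q/32$ contains at most a fraction $\pi=(N/q)^{-q/2}$ of the $f_I$.

Draw $I$ uniformly, and let $\mathcal I$ be its mutual information with the data. Comparison with the law under $f=0$ gives $\mathcal I\le u^2q/\eps^2\le(q/8)\log(N/q)$. By Fano's inequality in its form for balls \citep{dw}, any estimator has squared error at least $u^2q/32$ with probability at least
\[
1-\frac{\mathcal I+\log2}{\log(1/\pi)}\ge1-\frac14-\frac25>\frac13 .
\]
This proves Theorem \ref{thm:reg}.\qed

\subsection{Proof of Theorem \ref{thm:adapt}}

Take $\Pi=I$, and in the definition of $z_l$ replace $\tau_l$ by $\tau_l'=\min\{\lfloor\tau_l\rfloor,\lceil\log n\rceil\}$. The thresholds do not increase, so \eqref{eq:point} still holds, with $Z$ defined by the new thresholds. Moreover,
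\[
\EE Z(x)^2\lesssim\eps^2\sum_lv_le^{-\tau_l'}\lesssim\eps^2\sum_lv_l(e^{-\tau_l}+1/n)\lesssim\eps^2\int_0^\infty D_x(a/y)e^{-y}dy,
\]
by the argument following \eqref{eq:noise} with $w_l=v_l$, and because $\sum_lv_l\le2n$ and $D_x\ge1$.

Choose $\kappa=\Phi(\eps)/\eps^2+\log n$ and $a=2a_\kappa$. Since $M\le n\le e^\kappa$, the bound on $M$ in \eqref{eq:kappa} now holds for all $y>0$. The rounded estimator thus has risk $O(\Phi(\eps)+\eps^2\log n)$ on $W^{\beta,p}(Q)$ for $1<p<2$. For $p=1$, \eqref{eq:max} gives an extra factor $\log n$. In both cases $\Phi(\eps)\lesssim R(\eps)$.

The rounded estimator depends on $(\nu,\log a)$ only through the position of this point relative to the lines
\[
\log a=\nu\log t_{l+1}(x)+\log(iv_l),\qquad1\le x\le n,\quad0\le l<J,\quad1\le i\le\lceil\log n\rceil .
\]
There are $O(n\log^2n)$ lines, so as $\beta,p,Q$ vary only $O(n^2\log^4n)$ estimators arise. Add to this list the projections onto $\psi_0,\dots,\psi_{j-1}$, $1\le j\le n$. For $p=2$ the best of these is minimax up to a universal factor \citep{dlm}.

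To select a candidate we duplicate the sample, as in \cite{nemirovski}. Let $Y^\pm=Y\pm\sigma\xi'$ with an independent copy $\xi'$ of $\xi$. These are independent observations with noise variance $2\sigma^2$, and doubling the variance changes the preceding bounds only by a constant. Compute all candidates from $Y^+$ and let $\tilde f$ be one closest to $Y^-$.

For any fixed member $h$ of the list,
\[
\|\tilde f-f\|_2^2-\|h-f\|_2^2\le2\qv{Y^--f,\tilde f-h}\le2\sqrt2\,\eps\,G\,\|\tilde f-h\|_2 .
\]
Conditionally on $Y^+$, the variable $G$ is the largest modulus of $O(n^2\log^4n)$ standard Gaussians, so $\EE G^2\lesssim\log n$. The triangle inequality now gives $\|\tilde f-f\|_2\le\|h-f\|_2+2\sqrt2\,\eps G$, and the theorem follows.\qed

\subsection{Proof of Theorem \ref{thm:lin}}

The bounds on $d_j$ follow from Lemmas \ref{lem:atoms} and \ref{lem:width}. A linear estimator $HY$ has maximal risk $\eps^2\operatorname{tr}(H^TH)+Q^2\delta^2$, where $\delta=\sup_{W^{\beta,p}(1)}\|f-Hf\|_2$. Split its singular value decomposition as $H=H_1+H_2$, where $H_2$ has operator norm at most $1/2$ and $H_1$ has rank $j\le4\operatorname{tr}(H^TH)$. The identity
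\[
f-(I-H_2)^{-1}H_1f=(I-H_2)^{-1}(f-Hf)
\]
gives $d_j\le2\delta$. Using projections for the converse, we obtain $R_{\rm lin}(\eps)\asymp\min_j\{\eps^2j+Q^2d_j^2\}$.

Taking $j=\lceil CM(a)\rceil$ gives the stated upper bound. For the lower bound, let $j$ be a minimiser. Every $a$ with $ca^\gamma>d_j$ satisfies $cM(a)<j$, and we let $ca^\gamma$ decrease to $d_j$.\qed

\subsection{Proof of Theorem \ref{thm:ssl}}

The Kullback--Leibler divergence in this model is $m\|f-g\|_2^2/(2\sigma^2)$, so Section \ref{sec:lower} proves the lower bound. For the upper bound we show that successive batches of labels contract the Bayes risk of any prior.

\subsubsection{Preliminaries}

\begin{lem}\label{lem:bias}
Let $\Delta_T=\sup_{0\le t\le T}t^s\bar k_t^\gamma$. For $f\in W^{\beta,p}(Q)$ and $T\ge0$,
\[
\|f-S_Tf\|_2\lesssim Q\Delta_T,\qquad\|f-\qv{f,1}\|_2\lesssim Q\Delta_{t_*}.
\]
\end{lem}

\begin{proof}
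Let $g=L^sf$ and $T>0$. Since $P_t$ is positive definite, its entries are at most $\bar k_t/n$. Jensen's inequality gives
\[
P_t|g|\le\bar k_t^{1/p}Q\le B\min\{t,T\}^{-\nu/p},\qquad B=Q\Delta_T^{1/(\gamma p)} .
\]
For $u\le T$, split the integral in Lemma \ref{lem:filter}(ii) at $v=u/T$. Use \eqref{eq:dom} below this point and the last display above it. This yields $|f-S_Tf|\lesssim u^sg^*+Bu^{-\nu/2}$. For $u>T$ the same bound follows directly from that lemma. By \eqref{eq:hedberg} and \eqref{eq:max}, $\|f-S_Tf\|_2^2\lesssim B^{2-p}Q^p=Q^2\Delta_T^2$.

For $T=t_*$ we have $e^{-\lambda_1T}\le\operatorname{tr}P_T-1\le1/2$. Hence
\[
\|S_Tf-\qv{f,1}\|_2\le c_0\lambda_1^{-s}\|P_Tg\|_2\lesssim T^sQ\le Q\Delta_T,
\]
which gives the second bound.
\end{proof}

Fix a finitely supported prior on $W^{\beta,p}(Q)$. Let $\cF_j$ be generated by the first $j$ observations and let $V_j=\EE\|f-\EE(f\mid\cF_j)\|_2^2$, a nonincreasing sequence.

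\begin{lem}\label{lem:contract}
If $T\ge0$ and $K\ge c_0^2\bar k_T$, then for all $j\ge0$,
\[
V_{j+\lceil6K\rceil}\le\tfrac12V_j+B,\qquad B=R(\sigma/\sqrt K)+CQ^2\Delta_T^2 .
\]
\end{lem}

\begin{proof}
Let $O$ be observation $j+1$ and $X$ its vertex. Put $u=f-\EE(f\mid\cF_j)$ and $u'=\EE(u\mid\cF_{j+1})$. Since $X$ is uniform and independent of $f$ and $\cF_j$,
\begin{equation}\label{eq:split}
V_j=\EE u(X)^2=\EE u'(X)^2+\EE\operatorname{Var}(f(X)\mid\cF_{j+1}).
\end{equation}
We have $u'(X)=S_Tu'(X)+\EE((u-S_Tu)(X)\mid\cF_{j+1})$. Also $\EE\|u'\|_2^2=V_j-V_{j+1}$ and $\EE\|u-S_Tu\|_2^2\le\EE\|f-S_Tf\|_2^2$. By Lemmas \ref{lem:filter}(i) and \ref{lem:bias}, the first term on the right of \eqref{eq:split} is at most $2K(V_j-V_{j+1})+CQ^2\Delta_T^2$.

For a square-integrable variable $U$ and an independent standard Gaussian $\xi$, the identity of \cite{gsv} for the mutual information reads
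\[
\mathcal I(U;U+\sigma\xi)=\frac12\int_0^{1/\sigma^2}\EE\operatorname{Var}(U\mid\sqrt y\,U+\xi)\,dy .
\]
The integrand is nonincreasing. Applying this conditionally on $X$ and $\cF_j$ bounds the second term of \eqref{eq:split} by $2\sigma^2\mathcal I(f;O\mid\cF_j)$.

Introduce an auxiliary observation $Z$ from model \eqref{eq:model} with $\eps=\sigma/\sqrt K$, independent of the labels given $f$. Put $H_j=\mathcal I(f;Z\mid\cF_j)$. The chain rule gives
\[
\mathcal I(f;O\mid\cF_j)=H_j-H_{j+1}+\mathcal I(f;O\mid Z,\cF_j).
\]
Conditional mutual information is at most the mean divergence from any reference law that depends only on the conditioning variables. Using the laws with regression functions $\EE(f\mid\cF_j)$ and $\EE(f\mid Z)$, respectively, we get
\[
2\sigma^2H_j\le KV_j,\qquad2\sigma^2\mathcal I(f;O\mid Z,\cF_j)\le\EE\|f-\EE(f\mid Z)\|_2^2\le R(\sigma/\sqrt K).
\]
Altogether,
\[
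V_j\le2K(V_j-V_{j+1})+2\sigma^2(H_j-H_{j+1})+B .
\]
Summing over $l=\lceil6K\rceil$ consecutive indices gives $lV_{j+l}\le3KV_j+lB$.
\end{proof}

\subsubsection{Proof of the upper bound on the risk}

Write $\Phi=\Phi(\sigma/\sqrt m)$. Let $K_i=m/(42i^{3/2})$, and let $i_*$ be the number of integers $i\ge1$ with $K_i\ge3c_0^2/2$. Then
\[
i_*+1\gtrsim m^{2/3},\qquad\sum_{i\le i_*}\lceil6K_i\rceil\le7\sum_{i\ge1}K_i\le m/2 .
\]
For $i\le i_*$ let $T_i\le t_*$ be the least $t\ge0$ with $c_0^2\bar k_t\le K_i$. For $0<t\le T_i$ we have $\bar k_t\ge K_i/c_0^2$, so $Q^2\Delta_{T_i}^2\le\Xi_m\exp(Ci^{3/4})$. Theorem \ref{thm:reg} and \eqref{eq:Phiprop} give $R(\sigma/\sqrt{K_i})\lesssim i^{3/2}\Phi$.

Start from $j=1$ and apply Lemma \ref{lem:contract} with $(K_i,T_i)$ for $i=i_*,\dots,1$, in this order. At most $m$ observations are used, so
\[
V_m\lesssim2^{-i_*}V_1+\sum_{i\ge1}2^{-i}\big(i^{3/2}\Phi+e^{Ci^{3/4}}\Xi_m\big)\lesssim2^{-i_*}V_1+\Phi+\Xi_m .
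\]
Estimating $f$ by the constant equal to the first response, and using Lemma \ref{lem:bias}, gives
\[
V_1\lesssim\sigma^2+Q^2\Delta_{t_*}^2\le m\Phi+e^{\sqrt m}\,\Xi_m .
\]
Since $2^{-i_*}(m+e^{\sqrt m})$ is bounded, $V_m\lesssim\Phi+\Xi_m$. By the minimax theorem \citep[Chapter 2]{lecam}, $R_m$ is the supremum of $V_m$ over finitely supported priors. This proves Theorem \ref{thm:ssl}.\qed

\end{document}
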